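\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The stability of high order barycentric interpolants at arbitrary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the nodes at which linear barycentric rational interpolation can be both stable and exact for polynomials of high degree. For every set of nodes and every degree $d$, we bound the smallest possible Lebesgue constant from above and from below in terms of how closely a polynomial can follow the sign of the nodal polynomial. No assumption is made on the spacing. In geometric terms, a logarithmic Lebesgue constant is attainable when the even gaps and the odd gaps between nodes both fill a fixed proportion of every angular interval of length about $1/d$, and a slightly weaker condition is necessary. Thus nodes which are excellent for least squares can be unusable for barycentric interpolation, whatever the weights. Finally, we show that $O(d)$ extra nodes remove this obstruction. They yield extended interpolants which are as stable as any linear method exact for degree $d$, up to a logarithmic factor.
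\end{abstract}

\section{Introduction}

Given nodes $1=x_0>x_1>\dots>x_n=-1$, nonzero real weights $w_i$ and function values $y_i$, the barycentric interpolant is
\begin{equation}\label{bary}
r(x):=\sum_{i=0}^n\frac{w_iy_i}{x-x_i}\Big/\sum_{i=0}^n\frac{w_i}{x-x_i}
=\frac1{q(x)}\sum_{i=0}^n q(x_i)\,\ell_i(x)\,y_i .
\end{equation}
Here $\ell(x):=\prod_i(x-x_i)$ is the nodal polynomial, the $\ell_i$ are the Lagrange polynomials, and $q(x):=\ell(x)\sum_i w_i/(x-x_i)$. Choosing the weights is the same as choosing $q$ in the space $\cP_n$ of polynomials of degree at most $n$. The interpolant is exact on $\cP_d$ if and only if $\deg q\le n-d$, and its Lebesgue constant is finite if and only if $q$ has no zeros in $[-1,1]$. Therefore, the best Lebesgue constant compatible with exactness on $\cP_d$ is
\[
\Lambda_d:=\inf_q\ \max_{-1\le x\le 1}\ \frac1{q(x)}\sum_{i=0}^n q(x_i)\,|\ell_i(x)|,
\]
where $q$ ranges over the polynomials in $\cP_{n-d}$ which are positive on $[-1,1]$. This number depends only on the nodes and on $d$.

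Berrut \cite{Berrut} and Floater and Hormann \cite{FH} found weights without real poles for all nodes. Berrut's weights have Lebesgue constant $O(\log n)$ at well-spaced nodes \cite{BDHS}, but their order is low. The Floater--Hormann weights are exact on $\cP_d$, but their Lebesgue constant grows exponentially with $d$ at equally spaced nodes \cite{BDHK}, and the bounds for quasi-equidistant nodes also involve the mesh ratio \cite{HKD}. Klein \cite{Klein} tried to avoid this growth by adding $2d$ nodes outside the interval. Camargo and Mascarenhas \cite{CM} showed that the exponential growth returns once the Lebesgue constant is measured from the original data. The bounds for the interpolants of larger degree in \cite{TVB} are exponential in $d$ too.

There is less work on weights in general. Berrut and Mittelmann \cite{BM} minimized the Lebesgue constant numerically. Zhao and Xiang \cite{ZX} estimated it by potential theory, for nodes with a limiting density and polynomially bounded gaps. The lower bounds in \cite{PTK,APS} apply to all methods, and they do not say whether formula \eqref{bary} can attain them.

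These articles leave a basic question open: at which nodes, and up to which degree, can \eqref{bary} be stable? We answer it in terms of the \emph{sign constant}
\begin{equation}\label{sign}
\sigma_d:=\sup_{0\ne p\in\cP_{d-2}}\ \int_{-1}^1|p|\,dx\Big/\int_{\{x\in[-1,1]:\ p(x)\ell(x)<0\}}|p|\,dx ,\qquad d\ge2.
\end{equation}
It is large when some polynomial has the sign of $\ell$ on nearly all of its mass. It is at least $2$, it is nondecreasing in $d$, and it is finite exactly when $d\le n$. Throughout the article $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{main}
For all nodes, and all integers $2\le d\le n$ and $1\le m\le d$,
\begin{equation}\label{maineq}
\frac{\sigma_d}{24\log(1+64d^2)}\ \le\ \Lambda_d\ \le\ C\Big(\frac dm\Big)^6\,\sigma_{d+3m-3}^4\,\log n .
\end{equation}
In particular, $\Lambda_d\le C\sigma_{4d}^4\log n$ and $\Lambda_d\le Cd^6\sigma_d^4\log n$.
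\end{theorem}

For any sequence of node sets and degrees, it follows that $\Lambda_d$ grows at most polynomially in $n$ if and only if $\sigma_d$ does. The same holds for subexponential growth and, up to a factor $4$ in the degree, for polylogarithmic growth. The sign constant is easy to estimate, and it reveals an obstruction which depends on the parity of the gaps rather than on their size.

Several ideas in the proof are classical. The quotient \eqref{sign} belongs to the duality theory of Markov's moment problem \cite{KN}, and our geometric condition is of Logvinenko--Sereda type \cite{LS}. The lower bound uses an identity in the spirit of Boole's \cite{Boole}. The upper bound uses a finite case of Clark's unitary operator \cite{Clark}, the logarithmic bound for triangular truncation \cite{KP}, a determinant argument familiar from interval matrices and well-separated convex sets \cite{Rohn,BHJ}, and a form of the Schur--Szeg\H{o} recursion \cite{Simon}. We prove the versions that we need.

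Section \ref{trig} moves the problem to the unit circle. Section \ref{practice} translates Theorem \ref{main} into geometric terms and applies it to irregular nodes and to extended interpolants. Section \ref{lower} proves the lower bound. The upper bound takes two steps: Section \ref{stable} finds a stable denominator of full degree, and Section \ref{lowering} lowers its degree. The appendix lists what remains unproved.

\section{The trigonometric form and the Lebesgue function}\label{trig}

We write $x_i=\cos t_i$ with $0=t_0<\dots<t_n=\pi$, and we identify $2\pi$-periodic functions of $t$ with functions of $z=e^{it}$. The space of real trigonometric polynomials of degree at most $k$ is $\cT_k$. The norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ refer to the measure $dt/2\pi$, and $u_-:=\max\{-u,0\}$. We use Bernstein's inequality $\|u'\|_p\le k\|u\|_p$ for $u\in\cT_k$ and $p=1,\infty$.

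The function $S(t):=\ell(\cos t)/\sin t$ is an odd element of $\cT_n$. It has $N:=2n$ simple zeros $\tau_1<\dots<\tau_N$ in a period, namely the points $\pm t_i$. We set $s:=\operatorname{sign}S$ and $\zeta_j:=e^{i\tau_j}$. For $Q\in\cT_n$ we have the partial fraction expansion
\begin{equation}\label{pf}
D(t):=\frac{Q(t)}{S(t)}=\beta+\sum_{j=1}^N v_j\cot\frac{t-\tau_j}2,\qquad v_j=\frac{Q(\tau_j)}{2S'(\tau_j)},
\end{equation}
and all real $\beta,v_1,\dots,v_N$ arise in this way. The function $D$ extends analytically to the unit disc as
\[
D(z)=\beta-i\sum_{j=1}^N v_j\,\frac{\zeta_j+z}{\zeta_j-z}.
\]
In this setting the role of $|\ell_i|$ is played by
\[
\kappa_j(t):=\frac{|S(t)|}{2\,|S'(\tau_j)|\,|\sin((t-\tau_j)/2)|}.
\]

\begin{lemma}\label{reduce}
If $Q\in\cT_{n-d}$ is positive and $\sum_jQ(\tau_j)\kappa_j(t)\le\Lambda Q(t)$ for all $t$, then $\Lambda_d\le\Lambda$.
\end{lemma}

\begin{lemma}\label{circle}
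The number $\sigma_d$ is the best constant in $\|u\|_1\le\sigma_d\|(su)_-\|_1$ for odd $u\in\cT_{d-1}$. Every $u\in\cT_{d-1}$ satisfies $\|u\|_1\le2\sigma_d\|(su)_-\|_1$.
\end{lemma}

For $|z|<1$, let $P_z(\zeta):=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel and let $\omega_z:=P_z(e^{it})\,dt/2\pi$ be harmonic measure.

\begin{lemma}\label{cauchy}
If $H(z)=i\sum_j\rho_j(\zeta_j+z)/(\zeta_j-z)$ with $\rho_j\ge0$, then for $|z|<1$ and $\lambda>0$,
\[
\omega_z\{t:\ |H(e^{it})-\re H(z)|>\lambda\}\le\im H(z)/\lambda .
\]
\end{lemma}

\subsection{Proof of Lemmas \ref{reduce}--\ref{cauchy}}

The reflection $t\mapsto-t$ permutes the $\kappa_j$. Therefore, the hypothesis of Lemma \ref{reduce} also holds for $Q(t)+Q(-t)$, which equals $q(\cos t)$ for some $q\in\cP_{n-d}$ positive on $[-1,1]$. We have
\begin{equation}\label{cot}
\frac{\sin t}{\cos t-\cos t_i}=-\frac12\Big(\cot\frac{t-t_i}2+\cot\frac{t+t_i}2\Big).
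\end{equation}
Moreover, $S'(\pm t_i)=-\ell'(x_i)$ for $0<i<n$, and $S'(t_i)=-\ell'(x_i)/2$ for $i=0,n$. It follows that
\[
\ell_i(\cos t)=\sum_{j:\ \tau_j\equiv\pm t_i}\frac{S(t)}{2S'(\tau_j)}\cot\frac{t-\tau_j}2 .
\]
Hence $|\ell_i(\cos t)|$ is at most the sum of the corresponding $\kappa_j(t)$, and Lemma \ref{reduce} follows.

The odd elements of $\cT_{d-1}$ are the functions $\sin t\;p(\cos t)$ with $p\in\cP_{d-2}$, and the substitution $x=\cos t$ gives the first claim in Lemma \ref{circle}. For general $u$, let $a$ and $b$ be the products of $s$ with the odd and the even part of $u$. Then $su$ takes the values $a(t)\pm b(t)$ at $\pm t$. The sum $(a+b)_-+(a-b)_-$ is at least $2a_-$ and at least $\max\{|b|-|a|,0\}$, while
\[
|a+b|+|a-b|=2|a|+2\max\{|b|-|a|,0\}.
\]
Integration over $[0,\pi]$ and the first claim give $\|u\|_1\le(\sigma_d+2)\|(su)_-\|_1$, and $\sigma_d\ge2$.

In Lemma \ref{cauchy} we may assume $H\ne0$. Then $H$ maps the disc into the upper half plane and is real on the circle, away from its poles. Composing $H$ with Poisson integrals of bounded continuous functions shows that the distribution of $H(e^{it})$ under $\omega_z$ is the Cauchy distribution with center $\re H(z)$ and scale $\im H(z)$. The measure in question is therefore $(2/\pi)\arctan(\im H(z)/\lambda)$. \qed

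\section{The sign constant in practice}\label{practice}

The intervals $(t_i,t_{i+1})$ are the \emph{gaps}. Let $G_0$ be the union of the gaps with $i$ even and $G_1$ the union of those with $i$ odd. The \emph{balance} of the nodes at scale $\delta\in(0,\pi]$ is
\[
\theta(\delta):=\min_I\ \frac{\min\{|I\cap G_0|,\ |I\cap G_1|\}}{\delta},
\]
where $I$ ranges over the subintervals of $[0,\pi]$ of length $\delta$.

\begin{theorem}\label{geo}
For all nodes and $2\le d\le n$,
\begin{align}
\Lambda_d&\le C\,\theta(\delta)^{-4}\log n &&\text{if }\ \delta\le1/(16d),\label{geoup}\\
\Lambda_d&\ge\frac{c}{\big(d\,\delta\,\theta(\delta)+e^{-d\delta/8}\big)\log d}&&\text{for every }\delta.\label{geolow}
\end{align}
\end{theorem}

Thus a polylogarithmic Lebesgue constant is attainable if the balance at scale $1/(16d)$ is at least a negative power of $\log n$. Conversely, it is attainable only if this holds at some scale $O(\log\log n)/d$. We first look at some consequences, and leave the proofs for the end of the section. Let $h:=\max_i(t_{i+1}-t_i)$ be the largest gap.

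\begin{corollary}\label{mesh}
If the ratios $(x_{i-1}-x_i)/(x_i-x_{i+1})$ lie in $[1/\gamma,\gamma]$, then $\Lambda_d\le C\gamma^4\log n$ for $2\le d\le1/(64h)$. For all nodes and $2\le d\le n$ we have $\Lambda_d\ge c\,e^{dh/8}/\log d$.
\end{corollary}

Only the local mesh ratio appears here, so arbitrarily strong grading is allowed. The error of an interpolant which is exact on $\cP_d$ and has Lebesgue constant $\Lambda$ is at most $(1+\Lambda)\min_{p\in\cP_d}\|f-p\|_\infty$. For fixed $\gamma$ and $f$ analytic on $[-1,1]$ we thus obtain errors $O(\rho^{-1/h})$, with $\rho=\rho(f)>1$, together with logarithmic Lebesgue constants. The convergence is geometric whenever $h=O(1/n)$, as for perturbed Chebyshev points. It is root-exponential at equally spaced nodes, which is the best kind of rate a stable method can have there \cite{PTK}.

Theorem \ref{geo} also applies to nodes whose local mesh ratio is unbounded.

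\begin{corollary}\label{random}
Let the interior nodes be independent samples from the arcsine distribution on $[-1,1]$. For large $n$, with probability at least $1-1/n$, we have $\Lambda_d\le C\log n$ for all $2\le d\le cn/\log n$.
\end{corollary}

We now compare $\Lambda_d$ with the obstruction shared by all methods. Any linear map from the data to $C[-1,1]$ which is exact on $\cP_d$ has norm at least
\[
B_d:=\sup\{\|p\|_{C[-1,1]}:\ p\in\cP_d,\ |p(x_i)|\le1\text{ for all }i\}.
\]
The constant $\Lambda_d$ can be arbitrarily larger than $B_d$. Take the angles $j\pi/K$ for $0\le j\le K$ and $(j+\epsilon)\pi/K$ for $0\le j<K$, with $0<\epsilon<1$. These nodes contain the Chebyshev points, so $B_d\le\sqrt2$ for $d\le K/2$ by \cite{EZ}. On the other hand, $|G_0|=\pi\epsilon$, and constant polynomials in \eqref{sign} give $\sigma_2\ge2/(\pi\epsilon)$. By Theorem \ref{main},
\[
\Lambda_d\ge\Lambda_2\ge c/\epsilon\qquad\text{for all }2\le d\le n.
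\]
When $\epsilon$ is tiny, no weights reproduce even the quadratic polynomials stably at these nodes.

Extra nodes remove this obstruction, because each of them reverses the parity of all later gaps. In contrast with \cite{Klein}, we place them inside the interval.

\begin{corollary}\label{extended}
For all nodes and $2\le d\le n$ there are at most $152d$ extra nodes in $(-1,1)$, a linear rule which assigns values to them from $y_0,\dots,y_n$, and weights for the enlarged set, with the following properties. The resulting barycentric interpolant has no poles in $[-1,1]$ and is exact on $\cP_d$. Its Lebesgue constant, measured from $y_0,\dots,y_n$ as in \cite{CM}, is at most $CB_d\log n$.
\end{corollary}

This is optimal up to the factor $C\log n$, for every set of nodes and every degree. At equally spaced nodes $B_d\le Ce^{Cd^2/n}$ by \cite{CR}, whereas the extended interpolants analyzed in \cite{CM} have Lebesgue constants exponential in $d$.

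\subsection{Proof of Theorem \ref{geo}}

Let $\theta=\theta(\delta)$, $\delta\le1/(16d)$, and let $u\in\cT_{4d-1}$ be odd. Split $[0,\pi]$ into intervals $I$ with $\delta\le|I|\le2\delta$. If $u$ has no zero in $I$, then $su<0$ on a subset of $I$ of length at least $\theta|I|/2$. Therefore, by Bernstein's inequality,
\[
\int_0^\pi(su)_-\ge\frac\theta2\sum_I|I|\min_I|u|\ge\frac\theta2\Big(\int_0^\pi|u|-2\delta\int_0^\pi|u'|\Big)\ge\frac\theta4\int_0^\pi|u| .
\]
Hence $\sigma_{4d}\le4/\theta$, and Theorem \ref{main} gives \eqref{geoup}.

Inequality \eqref{geolow} is trivial for $d=2$, so let $d\ge3$ and $j:=\lfloor(d-1)/2\rfloor\ge d/4$. Let $I$ attain the minimum in the definition of $\theta(\delta)$ and let $t_*$ be its midpoint. With the Chebyshev polynomial $T_j$, put
\[
g(t):=T_j\Big(\frac{\cos((t-t_*)/2)}{\cos(\delta/4)}\Big)^2\Big/\,T_j\Big(\frac1{\cos(\delta/4)}\Big)^2 .
\]
Then $g\in\cT_j$ and $0\le g\le g(t_*)=1$. Outside $I$ (modulo $2\pi$) we have $g\le4e^{-j\delta/2}$, because $\operatorname{arccosh}(\sec\alpha)\ge\alpha$ for $0\le\alpha<\pi/2$. Let $F$ be the Fej\'er kernel of degree $j$ centered at $t_*$, which has mean $1$ and maximum $j+1$. For $|t-t_*|\le1/(2j)$ we have $F\ge cj$ and, by Bernstein's inequality, $g\ge1/2$. Thus $u:=\pm Fg\in\cT_{d-1}$ satisfies $\|u\|_1\ge c$. For the right choice of sign,
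\[
\|(su)_-\|_1\le d\,\delta\,\theta(\delta)+4e^{-d\delta/8}.
\]
Lemma \ref{circle} and Theorem \ref{main} now give \eqref{geolow}. \qed

\subsection{Proof of Corollaries \ref{mesh}--\ref{extended}}

A gap of length $\Delta$ with an endpoint $t$ corresponds to a distance between nodes which is comparable to $\Delta(\sin t+\Delta)$. Under the hypothesis of Corollary \ref{mesh}, the lengths of adjacent gaps therefore differ by a factor of at most $C\gamma$. An interval of length $4h$ contains at least two whole gaps, and its whole gaps have total length at least $2h$. Each of them is adjacent to another one, which has the opposite parity. Hence $\theta(4h)\ge c/\gamma$, and \eqref{geoup} applies. The lower bound is \eqref{geolow} with $\delta=h$, since $\theta(h)=0$.

In Corollary \ref{random} the lengths of the gaps are distributed as $\pi e_i/\sum_je_j$, with independent standard exponential variables $e_1,\dots,e_n$. Let $a:=\lceil C\log n\rceil$. By Chernoff's inequality, with probability at least $1-1/n$ we have $n/2\le\sum_je_j\le2n$ and all sums $e_i+e_{i+2}+\dots+e_{i+2a-2}$ lie in $[a/2,2a]$. In this event any $2a$ consecutive gaps have total length at most $\Delta:=8\pi a/n$, of which each parity has at least $\Delta/32$. Every interval of length $3\Delta$ contains $2a$ consecutive gaps. Thus $\theta(3\Delta)\ge1/96$, and \eqref{geoup} applies.

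For Corollary \ref{extended}, let $\delta:=1/(16d)$ and split $[0,\pi]$ into $\lceil48\pi d\rceil\le152d$ equal cells. Their length lies in $[\delta/4,\delta/3]$. We visit the cells from left to right. If less than half of the last nine tenths of the $k$th cell belongs to gaps with the parity of $k$, we insert a new node in its first tenth. This reverses all parities to the right of the new node and changes none to its left. In the end, at least $45\%$ of the $k$th cell has the parity of $k$. Every interval of length $\delta$ contains two consecutive cells, so the enlarged set has $\theta(\delta)\ge1/10$. By \eqref{geoup} it carries an interpolant which is exact on $\cP_d$ and has Lebesgue constant at most $C\log n$.

For each extra node $\tilde x$, the Hahn--Banach theorem gives numbers $\alpha_i$ with $\sum_i|\alpha_i|\le B_d$ and $p(\tilde x)=\sum_i\alpha_ip(x_i)$ for all $p\in\cP_d$. We assign the value $\sum_i\alpha_iy_i$ to $\tilde x$. This rule preserves exactness on $\cP_d$ and increases the maximum norm of the data by a factor of at most $B_d$. \qed

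\section{A lower bound for all weights}\label{lower}

This section proves the first inequality in \eqref{maineq}. From any stable weights we build a bounded function which has the sign of $S$ and is orthogonal to $\cT_{d-1}$. Such a function prevents trigonometric polynomials from following that sign.

Let $q\in\cP_{n-d}$ be positive on $[-1,1]$, let $\Lambda$ be the Lebesgue constant of \eqref{bary}, and normalize $q$ so that $\sum_i|w_i|=1$. Define
\[
D_\pm(t):=\sum_{i:\ \pm w_i>0}\frac{|w_i|\sin t}{\cos t-x_i},\qquad
W(t):=\sum_{i=0}^n\frac{|w_i|\,|\sin t|}{|\cos t-x_i|}.
\]
Then $D:=D_+-D_-=q(\cos t)/S(t)$ has the sign $s$, and
\begin{equation}\label{W}
|D_\pm|\le W\le\Lambda|D|,\qquad W(t)\ge|\sin t|/2 .
\end{equation}
By \eqref{cot}, the functions $D_\pm$ have the form in Lemma \ref{cauchy}, with $D_\pm(0)=i\sum_{\pm w_j>0}|w_j|$. Since $S$ has degree exactly $n$ and $\deg q\le n-d$, we have $D(z)=O(z^d)$ at the origin. In particular, $D_+(0)=D_-(0)=i/2$.

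Let $a:=1/(8d)$ and $b:=8d$. Let $\psi$ be the odd continuous function with $\psi'(\lambda)=1/(a+|\lambda|)$ for $|\lambda|<b$ and $\psi'(\lambda)=0$ for $|\lambda|>b$. Put
\[
\chi:=\psi(D_+)-\psi(D_-).
\]
Then $s\chi\ge0$ and $|\chi|\le2\log(1+64d^2)$. Let $\Phi$ be analytic in the upper half plane, with real part equal to the Poisson integral of $\psi$. The function $\Phi(D_+(z))-\Phi(D_-(z))$ is analytic in the disc and is $O(z^d)$ at the origin. Its real part is bounded and has boundary values $\chi$. Therefore, $\chi$ is orthogonal to $\cT_{d-1}$.

Let $Z$ be the set where $|\sin t|<a$, $|D_+|>b$ or $|D_-|>b$. By Lemma \ref{cauchy} at $z=0$, its normalized measure is at most $a+1/b=1/(4d)$. Outside $Z$, \eqref{W} gives
\[
|\chi|\ge\frac{|D|}{a+W}\ge\frac{|D|}{3W}\ge\frac1{3\Lambda}.
\]
If $u\in\cT_{d-1}$ then $\|u\|_\infty\le(2d-1)\|u\|_1$, so $Z$ carries at most half of $\|u\|_1$. Orthogonality says that $|\chi|\,su$ has mean zero, and therefore
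\[
\frac{\|u\|_1}{6\Lambda}\le\|\chi u\|_1=2\,\|\chi\,(su)_-\|_1\le4\log(1+64d^2)\,\|(su)_-\|_1 .
\]
By Lemma \ref{circle}, $\sigma_d\le24\Lambda\log(1+64d^2)$. \qed

\section{A stable denominator of full degree}\label{stable}

In this section we ignore exactness and look for a denominator in $\cT_n$. Besides a small Lebesgue constant, we need a lower bound for $|D|$ in terms of its size inside the disc, and this bound must not lose a logarithm. Fix $0\le r<1$. For $D$ as in \eqref{pf}, define
\begin{equation}\label{AM}
A(z):=\sum_j|v_j|P_z(\zeta_j),\qquad M(t):=A(re^{it})+|\re D(re^{it})|.
\end{equation}
With $L:=1+\lceil\log_2N\rceil$, the expression
\[
\mathcal N_t(D):=\frac1{2L}\sum_j\frac{|v_j|}{|\sin((t-\tau_j)/2)|}+\frac{M(t)}8
\]
is a seminorm in $D$ for each $t$ which is not a zero of $S$.

\begin{lemma}\label{full}
For all nodes and all $0\le r<1$ there is a positive $Q\in\cT_n$ such that $D=Q/S$ satisfies $|D(t)|\ge\mathcal N_t(D)$ whenever $S(t)\ne0$. In particular,
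\begin{equation}\label{fulleq}
\sum_jQ(\tau_j)\kappa_j(t)\le2L\,Q(t)\qquad\text{and}\qquad M(t)\le8|D(t)| .
\end{equation}
\end{lemma}

\subsection{Proof of Lemma \ref{full}}

Let $V$ be the space of the functions \eqref{pf} with $\sum_jv_j=0$. It has dimension $N$. Let $J_k:=(\tau_k,\tau_{k+1})$ for $1\le k\le N$, with $\tau_{N+1}:=\tau_1+2\pi$. The main step is the following claim.
\begin{quote}
If $\xi_k\in J_k$ for $1\le k\le N$ and $0\ne D\in V$, then $|D(\xi_k)|>\mathcal N_{\xi_k}(D)$ for some $k$.
\end{quote}

To prove the claim, let $F(t):=\pm\prod_k\sin((t-\xi_k)/2)/S(t)$. The zeros and poles of $F$ interlace. For the right choice of sign, \eqref{pf} and its analogue for the points $\xi_k$ give
\[
F(t)=\beta_1+\sum_jb_j\cot\frac{t-\tau_j}2,\qquad
-\frac1{F(t)}=\beta_2+\sum_ka_k\cot\frac{t-\xi_k}2,
\]
with all $a_k,b_j>0$. Write $u_{kj}:=\xi_k-\tau_j$. Evaluating $-1/F$ and its derivative at $\tau_j$, we find
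\begin{equation}\label{ids}
\sum_ka_k\cot\frac{u_{kj}}2=\beta_2,\qquad\sum_k\frac{a_k}{\sin^2(u_{kj}/2)}=\frac1{b_j}.
\end{equation}
These identities and the formula $\cot\alpha-\cot\alpha'=\sin(\alpha'-\alpha)/(\sin\alpha\sin\alpha')$ show that the columns of the square matrix
\[
U_{kj}:=\frac{\sqrt{a_kb_j}}{\sin(u_{kj}/2)}
\]
are orthonormal. Hence $U$ is orthogonal.

Define $\|f\|_a^2:=\sum_ka_kf(\xi_k)^2$ and $\|v\|_b^2:=\sum_jv_j^2/b_j$. Since $\sum_jv_j=0$, we have
\[
D(\xi_k)-\beta=\sum_jv_j\frac{e^{iu_{kj}/2}}{\sin(u_{kj}/2)},
\]
and so $\|D-\beta\|_a=\|v\|_b$. The first identity in \eqref{ids} gives $\sum_ka_k(D(\xi_k)-\beta)=0$. Therefore,
\begin{equation}\label{pyth}
\|D\|_a^2=\beta^2\sum_ka_k+\|v\|_b^2>0 .
\end{equation}

We now bound the parts of $\mathcal N$. The entry $U_{kj}$ is positive for $k\ge j$ and negative for $k<j$. Bisect the index set repeatedly, and group the off-diagonal entries by the level at which $k$ and $j$ are separated. The part of $(|U_{kj}|)$ at a given level consists of signed submatrices of $U$ which share no rows or columns, so its spectral norm is at most $1$. The same holds for the diagonal. Thus $(|U_{kj}|)$ has norm at most $L$, and the first term of $\mathcal N$ has $a$-norm at most $\|v\|_b/2$.

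Multiplying the entries of $U$ by $e^{i\alpha u_{kj}}$, with $\alpha$ real, does not change the norm of $U$. If $f(u)=\sum_\alpha f_\alpha e^{i\alpha u}$, it follows that the matrix $(U_{kj}f(u_{kj}))$ has norm at most $\sum_\alpha|f_\alpha|$. The kernels which produce $A(re^{it})$ from $|v_j|$ and $\re D(re^{it})-\beta$ from $v_j$ satisfy
\begin{align*}
\sin\frac u2\ \sum_{l\in\mathbb Z}r^{|l|}e^{ilu}&=\frac1{2i}\sum_{l\in\mathbb Z}\big(r^{|l|}-r^{|l+1|}\big)e^{i(l+1/2)u},\\
\sin\frac u2\ \sum_{l\ge1}2r^l\sin lu&=r\cos\frac u2-\sum_{l\ge1}\big(r^l-r^{l+1}\big)\cos\Big(l+\frac12\Big)u .
\end{align*}
The absolute values of the coefficients add up to $1$ and $2r$, respectively. Using \eqref{pyth} we obtain
\[
\|M\|_a\le\|v\|_b+|\beta|\Big(\sum_ka_k\Big)^{1/2}+2\|v\|_b\le(1+\sqrt5)\|D\|_a<4\|D\|_a .
\]
Hence the function $t\mapsto\mathcal N_t(D)$ has smaller $a$-norm than $D$, and the claim follows.

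We now pass from one point in each $J_k$ to all points. Let $\mathcal A_k$ be the set of the linear functionals on $V$ of the form
\[
D\mapsto s(t)D(t)-\lambda(D),\qquad\text{with $t\in J_k$, $\lambda$ linear and $|\lambda|\le\mathcal N_t$ on $V$}.
\]
Each $\mathcal A_k$ is path connected, because we can shrink $\lambda$ to zero and then move $t$. By the claim, any functionals $\alpha_1\in\mathcal A_1,\dots,\alpha_N\in\mathcal A_N$ are linearly independent. Their determinant therefore has a fixed strict sign. By multilinearity, it keeps this sign when each $\alpha_k$ ranges over the convex hull of $\mathcal A_k$.

It follows that $0$ is not in the convex hull of $\bigcup_k\mathcal A_k$. Since $V$ has finite dimension, there is a nonzero $D\in V$ on which all these functionals are nonnegative. The Hahn--Banach theorem allows us to take $\lambda(D)=\mathcal N_t(D)$, and we conclude that
\[
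s(t)D(t)\ge\mathcal N_t(D)\qquad\text{whenever }S(t)\ne0 .
\]
A nonzero constant cannot satisfy this inequality, so $v\ne0$ and $|D|$ is bounded away from zero. Since $D$ changes sign at each $\tau_j$, all $v_j$ are nonzero. Thus $Q=DS$ is positive everywhere, and \eqref{fulleq} follows from \eqref{pf}. \qed

\section{Lowering the degree of the denominator}\label{lowering}

This section proves the second inequality in \eqref{maineq}. We multiply the denominator from Lemma \ref{full} by a positive rational function which lowers its degree and whose variation is controlled by the sign constant. Set
\[
\sigma:=\sigma_{d+3m-3},\qquad k:=d+m-1,\qquad r:=1-1/m,
\]
so that $m\le k\le2d$. We may assume that $\sigma$ is finite. Let $Q$ and $D$ be given by Lemma \ref{full} for this $r$.

By the Fej\'er--Riesz theorem, $Q=|E|^2$ on the circle, for a polynomial $E$ of degree at most $n$ without zeros in the closed disc. Put
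\[
E^*(z):=z^n\overline{E(1/\bar z)},\qquad\Theta:=E^*/E .
\]
The function $\Theta$ is analytic in the closed disc and has modulus one on the circle. For a complex polynomial $p$, let $Rp$ be the part of $\bar\Theta p$ with nonnegative frequencies. This is a polynomial with $\deg Rp\le\deg p$, and $R$ commutes with the backward shift $Bp:=(p-p(0))/z$. We work with the Hermitian form
\[
[p,\tilde p]:=\langle p,\tilde p\rangle-\langle Rp,R\tilde p\rangle,\qquad\text{for which}\qquad[p,p]=\|\bar\Theta p-Rp\|_2^2 .
\]

\begin{lemma}\label{coercive}
There is $\eta\ge c\,(m/k)^2\sigma^{-2}$ such that $[p,p]\ge\eta\|p\|_2^2$ for all complex polynomials $p$ of degree less than $k$.
\end{lemma}

\begin{lemma}\label{strip}
With $\eta$ as in Lemma \ref{coercive}, there is a function $\Psi$ such that
\[
Q\Psi\in\cT_{n-d}\qquad\text{and}\qquad\frac{m^2\eta}{4k}\le\Psi\le\frac{4k}\eta .
\]
\end{lemma}

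These lemmas complete the proof of Theorem \ref{main}. Indeed, by \eqref{fulleq} the function $Q\Psi$ satisfies the hypothesis of Lemma \ref{reduce} with
\[
\Lambda=2L\,\frac{\max\Psi}{\min\Psi}\le\frac{32Lk^2}{m^2\eta^2}\le C\Big(\frac dm\Big)^6\sigma^4\log n .
\]

\subsection{Proof of Lemma \ref{coercive}}

We show that if $[p,p]$ is small, then some trigonometric polynomial nearly has the sign $s$.

First we check that the function $M$ in \eqref{AM} varies slowly. Let $z=re^{it}$, $z'=re^{it'}$ and $\varrho:=1+m|t-t'|$. Then $|z-z'|\le\varrho(1-r)$, and $|\zeta-z'|\le\varrho|\zeta-z|$ for $|\zeta|=1$. It follows that $A(z)\le\varrho^2A(z')$ and
\[
|D(z)-D(z')|\le\sum_j\frac{2|v_j|\,|z-z'|}{|\zeta_j-z|\,|\zeta_j-z'|}\le2\varrho^2A(z').
\]
Therefore,
\begin{equation}\label{slow}
M(t)\le3\,(1+m|t-t'|)^2\,M(t')\qquad\text{for all }t,t'.
\end{equation}
Let $\mu$ be the convolution of $M$ with the multiple of $(\sin(mt/2)/\sin(t/2))^4$ which has mean one. This kernel is in $\cT_{2m-2}$ and is at most $Cm(1+m|t|)^{-4}$ for $|t|\le\pi$. Hence $\mu\in\cT_{2m-2}$, and \eqref{slow} gives $cM\le\mu\le CM$. Define
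\[
\varphi:=\mu/D=\mu S/Q .
\]
This function has the sign $s$, and $|\varphi|\le C$ by \eqref{fulleq}. Moreover,
\begin{equation}\label{freq}
\Theta\varphi=\mu\,z^nS/E^2\quad\text{has no frequencies below }-(2m-2).
\end{equation}

Next we show that $\varphi$ is not too small. Let $z=re^{it_*}$ and $\lambda\ge1$. We can write $D=\beta+H_1-H_2$, with $H_1$ and $H_2$ as in Lemma \ref{cauchy} and $\im H_1(z)+\im H_2(z)=A(z)$. Applying that lemma to both functions at the level $\lambda A(z)$, we get
\[
\omega_z\{|D|>2\lambda M(t_*)\}\le1/\lambda .
\]
Split the circle into $\lceil4\pi k\rceil$ equal arcs $I$, so that $1/(4k)\le|I|\le1/(2k)$, and let $t_*$ be the midpoint of one of them. On $I$ the density of $\omega_z$ is at least $cm$, and $\mu\ge cM(t_*)$ by \eqref{slow}. Taking $\lambda=Ck/m$, we find that $|\varphi|\ge cm/k$ on at least half of $I$.

Let $p$ have degree less than $k$. Since $|p|^2\in\cT_{k-1}$, Bernstein's inequality gives
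\[
\sum_I|I|\min_I|p|^2\ge\int_0^{2\pi}|p|^2-\frac1{2k}\int_0^{2\pi}\big|(|p|^2)'\big|\ge\frac12\int_0^{2\pi}|p|^2 .
\]
Consequently,
\begin{equation}\label{mass}
\big\|\varphi|p|^2\big\|_1\ge c\,\frac mk\,\|p\|_2^2 .
\end{equation}

Finally, we approximate $\varphi|p|^2$ by a trigonometric polynomial. Let $e:=\bar\Theta p-Rp$ and $\nu:=(2m-2)+(k-1)=d+3m-4$. We have
\[
\varphi|p|^2=\Theta\varphi\,(Rp)\,\bar p+\Theta\varphi\,e\,\bar p,
\]
and by \eqref{freq} the first term has no frequencies below $-\nu$. Let $\chi$ be real and orthogonal to $\cT_\nu$, with $|\chi|\le1$. Write $\chi=\chi_++\bar\chi_+$, where all frequencies of $\chi_+$ exceed $\nu$. The product of the first term with $\chi_+$ has mean zero. Moreover, $\bar p\chi_+$ has only positive frequencies and $\bar p\bar\chi_+$ has only negative ones, so $\|\bar p\chi_+\|_2\le\|\bar p\chi\|_2\le\|p\|_2$. It follows that
\[
\big|\langle\varphi|p|^2,\chi\rangle\big|\le2\,\|\Theta\varphi\,e\,\bar p\chi_+\|_1\le C\|e\|_2\|p\|_2 .
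\]
By the duality between $L^1$ and $L^\infty$, there is $u\in\cT_\nu$ with
\[
\big\|u-\varphi|p|^2\big\|_1\le C\|e\|_2\|p\|_2 .
\]
Since $s\varphi\ge0$, the same bound holds for $\|(su)_-\|_1$. We have $\sigma=\sigma_{\nu+1}$, so Lemma \ref{circle} and \eqref{mass} yield
\[
c\,\frac mk\,\|p\|_2^2\le\|u\|_1+C\|e\|_2\|p\|_2\le C\sigma\|e\|_2\|p\|_2 .
\]
This proves the lemma, because $[p,p]=\|e\|_2^2$. \qed

\subsection{Proof of Lemma \ref{strip}}

By Lemma \ref{coercive}, the form $[\cdot,\cdot]$ is an inner product on the polynomials of degree less than $k$. Let $p_0,\dots,p_{k-1}$ be orthonormal for it, with $\deg p_j=j$, and define
\[
g_j:=Rp_j,\qquad f_j:=p_j-\Theta g_j,\qquad\Psi:=\sum_{j=d-1}^{k-1}|f_j|^2 .
\]
This sum has $m$ terms.

We first bound the degree of $Q\Psi$. The function $Ef_j=Ep_j-E^*g_j$ is a polynomial. On the circle it equals $E^*(\bar\Theta p_j-Rp_j)$, and the second factor has only negative frequencies. Hence $\deg Ef_j\le n-1$. For $0\le l<j$,
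\[
\langle f_j,z^l\rangle=\langle p_j,z^l\rangle-\langle Rp_j,Rz^l\rangle=[p_j,z^l]=0,
\]
so $Ef_j$ is divisible by $z^j$. Therefore $Q|f_j|^2=|Ef_j|^2$ is a trigonometric polynomial of degree at most $n-1-j$, and $Q\Psi\in\cT_{n-d}$.

We now bound $\Psi$. For $l\ge0$, the $l$th Fourier coefficient of $|p_j|^2-|g_j|^2$ is
\[
\langle B^lp_j,p_j\rangle-\langle B^lRp_j,Rp_j\rangle=[B^lp_j,p_j],
\]
which is $1$ for $l=0$ and $0$ for $l>0$. Thus $|p_j|^2-|g_j|^2=1$ on the circle, and
\[
\frac1{2|p_j|}\le|p_j|-|g_j|\le|f_j|\le2|p_j| .
\]
At each point $\zeta$ of the circle, Lemma \ref{coercive} gives
\[
\sum_{j=0}^{k-1}|p_j(\zeta)|^2=\max_{p\ne0,\ \deg p<k}\frac{|p(\zeta)|^2}{[p,p]}\le\frac k\eta .
\]
Hence $\Psi\le4k/\eta$ and, by the Cauchy--Schwarz inequality,
\[
\Psi\ge\frac14\sum_{j=d-1}^{k-1}\frac1{|p_j|^2}\ge\frac{m^2\eta}{4k}.
\]
This proves Lemma \ref{strip}, and with it Theorem \ref{main}. \qed

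\appendix
\section{What remains unproved}

The two sides of \eqref{maineq} involve the powers $1$ and $4$ of the sign constant, and we do not know the right power. When $\Lambda_d$ grows exponentially, Theorem \ref{main} therefore determines the rate only up to a factor of $4$. We do not claim that the logarithmic factors are needed for every set of nodes, and we have made no attempt to obtain small constants.

The weights come from a separation argument rather than from a formula. They can be sought numerically, because their signs are known in advance. The requirement that the Lebesgue function be at most a given number at a given point is then linear in the weights, and so are the conditions $\sum_iw_ix_i^j=0$, $0\le j<d$, for exactness on $\cP_d$. Theorem \ref{main} estimates the optimal value of this problem, but not the cost of solving it or the effect of rounding errors on the computed weights.

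Finally, our error bounds follow from exactness on $\cP_d$ alone. They are strongest for analytic functions. For functions with a fixed number of derivatives, the algebraic rates proved in \cite{FH} can be better than the ones they imply.

\end{document}
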